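\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\G}{{\Gamma}}
\newcommand{\Om}{{\Omega}}
\newcommand{\g}{{\gamma}}
\newcommand{\s}{{\sigma}}
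\newcommand{\w}{{\omega}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Boundary algebras of building lattices]{Lattices in affine buildings, boundary algebras and two dimensional subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L35; secondary 46L55, 46L80, 51E24.}
\keywords{Higher rank Cuntz--Krieger algebra, affine building, crossed product}

\begin{abstract}
Let $\G$ be a uniform lattice in the automorphism group of a locally finite thick affine building with boundary $\Om$. We prove that $C(\Om)\rtimes\G$ is a Cuntz--Krieger algebra of rank two whenever $\G$ does not permute the types at infinity transitively. The building may have any dimension and $\G$ may have arbitrary torsion. The hypothesis is automatic except in types $\wt A_1^{\,\ell}$ and $\wt A_2^{\,\ell}$, and in each of these types there is a lattice for which the conclusion fails. We also determine exactly the discrete groups for which some isomorphism with a higher rank Cuntz--Krieger algebra carries $C(\Om)$ onto the diagonal.
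\end{abstract}

\maketitle

\section*{Introduction}

This paper contains two extensions of a theorem of \textsc{G. Robertson} and \textsc{T. Steger} \cite[Theorem 7.7]{rs}. That theorem concerns a type rotating group $\G$ which acts freely, with finitely many orbits, on the vertices of an $\wt A_2$ building with boundary $\Om$. Subject to the irreducibility condition (H2) below, it says that $C(\Om)\rtimes\G$ is a Cuntz--Krieger algebra of rank two. Here the building $\cB$ will be any locally finite thick affine building, of dimension $r$.

The first extension (Theorem~\ref{pair}) finds the exact range of the tiling construction. For a discrete group $\G\le\Aut(\cB)$, there is an isomorphism from a higher rank Cuntz--Krieger algebra onto $C(\Om)\rtimes\G$ taking the diagonal onto $C(\Om)$ if and only if $\G$ is cocompact and type rotating and its finite subgroups act freely on $\Om$. The rank is then $r$.

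The second, which is the main result (Theorem~\ref{main}), shows that the conclusion of Robertson and Steger survives well outside that range. \emph{If $\G$ is any uniform lattice in $\Aut(\cB)$ which is not transitive on the $r$ types of vertices at infinity, then $C(\Om)\rtimes\G$ is a Cuntz--Krieger algebra of rank two.} This covers every type rotating uniform lattice in dimension $r\ge2$, whatever its torsion. It covers every uniform lattice, unless $\cB$ is a product of trees or a product of $\wt A_2$ buildings. In the last section we construct counterexamples in all of these remaining types, so the list of exceptions is exact.

The case of free products of cyclic groups is due to \textsc{J. Spielberg} \cite{s}. Amalgams over finite groups were treated by \textsc{R. Okayasu} \cite{o}, and we follow him in using representations of the stabilizers. For free actions on products of trees see \cite{kr,mrv}, and for groups acting regularly on the triangles of an $\wt A_2$ building see \cite{r2}. An extension of \cite[Theorem 7.7]{rs} to higher dimensions is anticipated in \cite{r1}, and our Proposition~\ref{tiling} follows the plan of the original proof. The filling property of these boundary actions is in \cite{jr}; see \cite{llv} for recent related work on exotic buildings.

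We recall the definitions of \cite{rs}. Fix a finite alphabet $A$ and $\{0,1\}$-matrices $M_1,\dots,M_k$ indexed by $A$. A \emph{word} of shape $\s(w)=m\in\ZZ_+^k$ is a map $w:[0,m]\to A$ such that $M_j(w(l+e_j),w(l))=1$ wherever this makes sense. These words form a set $W_m$, and $o(w)=w(0)$, $t(w)=w(m)$. The standing conditions are as follows.
\begin{description}
\item[(H0)] No $M_j$ is zero.
\item[(H1)] If $u\in W_m$, $v\in W_n$ and $t(u)=o(v)$, then exactly one word $uv\in W_{m+n}$ begins with $u$ and ends with $v$.
\item[(H2)] The matrix $M_1+\dots+M_k$ is irreducible.
\item[(H3)] No nonzero $p\in\ZZ^k$ is a period of all words.
\end{description}
Given a nonempty countable set $D$ and $\delta:D\to A$, a \emph{decorated word} is a pair $(d,w)$ with $\delta(d)=o(w)$. The algebra $\cA=\cA_D$ is universal for partial isometries $s_{u,v}$, indexed by decorated words with $t(u)=t(v)$, such that
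\begin{equation}\label{rel}
s_{u,v}^*=s_{v,u},\quad s_{u,v}s_{v,w}=s_{u,w},\quad
s_{u,v}=\!\!\sum_{\substack{w\in W_{e_j}\\ o(w)=t(u)}}\!\! s_{uw,vw},\quad s_{d,d}s_{d',d'}=0
\end{equation}
for all $j$ and all $d\ne d'$ in $D$. We call it a \emph{Cuntz--Krieger algebra of rank $k$}. Its \emph{diagonal} is the closed span of the $s_{u,u}$. By \cite[Sections 5 and 6]{rs}, $\cA$ is a \emph{UCT Kirchberg algebra}: it is separable, simple, nuclear and purely infinite, and satisfies the Universal Coefficient Theorem. Unital algebras of this kind are classified by $(K_0,[1],K_1)$, by the theorem of \textsc{E. Kirchberg} and \textsc{N. C. Phillips} \cite{p}.

A subgroup of $\Aut(\cB)$ is \emph{discrete} if its vertex stabilizers are finite. It is a \emph{uniform lattice} if it also has finitely many orbits of vertices. Crossed products are full crossed products.

\section{Shadows}

The building $\cB$ is a finite product of irreducible ones, trees being allowed, and it carries its complete apartment system. Its maximal cells are \emph{alcoves} and their faces of codimension one are \emph{panels}. Factors of the same type are given the same scale, so that automorphisms are isometries of the CAT(0) metric.

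The walls of a model apartment are the hyperplanes $\alpha=n$, where $n\in\ZZ$ and $\alpha$ runs through a reduced root system. Take the simple roots as coordinates. The apartment becomes $\RR^r$, the special vertices become $\ZZ^r$, and the closed Weyl chamber becomes $\RR^r_+$. Put $\rho=(1,\dots,1)$. The invariant inner product satisfies $\langle u,v\rangle\ge0$ for $u,v\in\RR_+^r$, and $\langle u,\rho\rangle>0$ if also $u\neq0$.

The boundary $\Om$ is the set of chambers of the spherical building at infinity. For $x\in\cB$ and $\w\in\Om$ there is a unique sector $[x,\w)$ based at $x$ in the class $\w$. Write its type preserving parametrization as $v\mapsto x+_\w v$, $v\in\RR^r_+$. Then $(x+_\w u)+_\w v=x+_\w(u+v)$. An automorphism $g$ permutes the types at infinity by an automorphism $\pi(g)$ of the Dynkin diagram, and
$$g(x+_\w v)=gx+_{g\w}\pi(g)v.$$
Call $g$ \emph{type rotating} if $\pi(g)=1$. In type $\wt A_2$ this is the usual notion.

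Fix a special vertex $O$. The sets $\{\w;\ y\in[O,\w)\}$ generate a compact totally disconnected topology on $\Om$, which does not depend on $O$. We use the following standard facts \cite{ab,par}.
\begin{description}
\item[(B1)] Two alcoves, an alcove and a point of $\Om$, or two points of $\Om$, belong to a common apartment. The intersection of two apartments is a convex subcomplex, fixed by a type preserving isomorphism between them.
\item[(B2)] Two sectors based at a special vertex, whose first alcoves are opposite at that vertex, lie in a common apartment.
\item[(B3)] Each half-apartment of an apartment $\fa$ has the form $\fa\cap\fa'$ for an apartment $\fa'$. Any two points of $\Om$ have a common opposite.
\end{description}

For a special vertex $x$, let $c(x,\w)$ be the alcove of $[x,\w)$ which contains $x$. The compact open set
$$U(x,\w)=\{\eta\in\Om;\ c(x,\eta)=c(x,\w)\}$$
is called a \emph{shadow} based at $x$. Let $\cS$ be the set of all shadows.

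\begin{lemma}\label{nest}
Let $x,y$ be special vertices. Then $U(y,\w)\subset U(x,\w)$ if and only if $y=x+_\w m$ for some $m\in\ZZ_+^r$. In that case $x+_\eta v=x+_\w v$ for all $\eta\in U(y,\w)$ and $0\le v\le m$.
\end{lemma}

\begin{proof}
Suppose that $y=x+_\w m$ and $\eta\in U(y,\w)$. In an apartment $\fa\supset[x,\w)$, let $S$ be the sector at $y$ opposite to $[y,\w)$. It contains $x+_\w v$ for $0\le v\le m$. By (B2), $S$ and $[y,\eta)$ lie in an apartment $\fa'$. The isomorphism $\fa\to\fa'$ of (B1) fixes $S$ and $c(y,\w)$, and sends $\w$ to $\eta$. This proves the last assertion. The isomorphism also fixes the segment from $x$ to an interior point of $c(y,\w)$. That segment passes through the interior of $c(x,\w)$, so $c(x,\eta)=c(x,\w)$.

Conversely let $U(y,\w)\subset U(x,\w)$. Take an apartment $\fa$ containing $x$ and $c(y,\w)$, and let $\eta$ be its boundary point with $c(y,\eta)=c(y,\w)$. Then $U(y,\eta)\subset U(x,\eta)$. Use coordinates on $\fa$ in which $\eta$ is the positive chamber. Suppose that $y_i<x_i$ for some $i$. Choose $\fa'$ with $\fa\cap\fa'=\{v;\ v_i\le x_i\}$. This half-apartment contains $c(y,\eta)\subset y+[0,1]^r$, but not $c(x,\eta)$. The image of $\eta$ under $\fa\to\fa'$ thus lies in $U(y,\eta)\setminus U(x,\eta)$, which is impossible. Hence $y\in[x,\eta)$. Since $\w\in U(y,\eta)$, the first part gives $y\in[x,\w)$.
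\end{proof}

It follows that a shadow determines its base vertex, and that the shadows $U(x+_\w n\rho,\w)$, $n\ge0$, form a neighbourhood base at $\w$. Each \emph{inclusion} of shadows $\lambda=(U\supset V)$ has a \emph{shape} $m\in\ZZ_+^r$, and shapes add under composition. For $0\le l\le m$ there is a unique intermediate shadow $\lambda(l)$ such that $U\supset\lambda(l)$ has shape $l$. Indeed it must be $U(x+_\w l,\w)$, where $x$ is the base of $U$ and $\w\in V$. For each $m$, a shadow is the finite disjoint union of its subshadows of shape $m$.

\begin{lemma}\label{common}
Any two points $\w,\w'\in\Om$ lie in a common shadow.
\end{lemma}

\begin{proof}
Let $\xi$ be opposite to both. The apartments joining $\xi$ to $\w$ and to $\w'$ share a sector in the class $\xi$. For a special vertex $x$ deep inside this sector, both $c(x,\w)$ and $c(x,\w')$ are the alcove of the sector which is opposite to $c(x,\xi)$ at $x$.
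\end{proof}

For special vertices $x,y$, choose $m,n\in\ZZ_+^r$ with $x+_\w m=y+_\w n$ and put $\beta_\w(x,y)=m-n$. This is independent of the choice and locally constant in $\w$. Moreover $\beta_\w(x,z)=\beta_\w(x,y)+\beta_\w(y,z)$ and $\beta_{g\w}(gx,gy)=\pi(g)\beta_\w(x,y)$. For $\G\le\Aut(\cB)$ we therefore have a continuous cocycle
\begin{equation}\label{kappa}
\kappa:\G\times\Om\to Q=\ZZ^r\rtimes\pi(\G),\qquad
\kappa(\g,\w)=\bigl(\beta_{\g\w}(O,\g O),\pi(\g)\bigr).
\end{equation}

\section{The action on the boundary}

In this section $\G$ is a uniform lattice. The first proof is a finite version of Poincar\'e recurrence for the Liouville measure of \cite{bb}.

\begin{proposition}\label{contract}
If $U$ is a shadow and $V\subset\Om$ is open and nonempty, then $\g U\subset V$ for some $\g\in\G$.
\end{proposition}

\begin{proof}
For an alcove $C$, let $v(C,\w)$ be the initial velocity of $t\mapsto x+_\w t\rho$, where $x$ is any interior point of $C$. As $\w$ varies these vectors form a finite set $\cV(C)$. None of them is parallel to a panel of $C$, and the reflections in the panels generate a group which is transitive on $\cV(C)$. Put $\Om(C,v)=\{\w;\ v(C,\w)=v\}$. Every shadow is a set of this form.

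Suppose that $v\in\cV(C)$ points out of $C$ through a panel $P$. Let $C'\neq C$ be an alcove containing $P$ and let $v'\in\cV(C')$ be the straight continuation of $v$. Then
\begin{equation}\label{forward}
\Om(C',v')\subset\Om(C,v).
\end{equation}
For let $\w\in\Om(C',v')$, and take an apartment containing $C$ and $\w$. It contains the ray $x+_\w t\rho$ from an interior point $x$ of $P$. It therefore contains $C'$, and $v(C,\w)$ is parallel to $v'$ in it.

Let $\cW(C)$ consist of those $v\in\cV(C)$ for which some element of $\G$ maps $\Om(C,v)$ into $V$. If $n$ is the outer unit normal of $C$ at $P$, define the $\G$-invariant quantity
$$\Phi(C,P)=\operatorname{vol}(P)\sum_{v\in\cW(C)}\langle v,n\rangle .$$
The divergence theorem gives $\sum_P\Phi(C,P)=0$ for each $C$.

Now fix $P$, and identify the $d\ge3$ alcoves containing it by the isometries which fix $P$ pointwise. Let $v$ be an outward vector and $\bar v$ its reflection in $P$. Let $a$ and $\bar a$ count the alcoves $C\supset P$ for which $\cW(C)$ contains $v$ and $\bar v$ respectively. By (\ref{forward}), $a=1$ implies $\bar a\ge d-1\ge2$, and $a\ge2$ implies $\bar a=d$. Thus $a\le\bar a$, with equality only if both are $0$ or both are $d$. In particular $\sum_C\Phi(C,P)\le0$. Counting orbits of pairs $(C,P)$ in two ways gives
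$$\sum_{P\bmod\G}\frac1{|\G_P|}\sum_C\Phi(C,P)=\sum_{C\bmod\G}\frac1{|\G_C|}\sum_P\Phi(C,P)=0.$$
Hence $a=\bar a\in\{0,d\}$ in every case. So $\cW(C)$ is invariant under the reflections in the panels of $C$, and is either empty or all of $\cV(C)$. Adjacent alcoves satisfy the same alternative. Since $V$ contains a shadow, $\cW(C)=\cV(C)$ for all $C$.
\end{proof}

\begin{lemma}\label{free}
No nontrivial element of $\G$ fixes a nonempty open subset of $\Om$ pointwise.
\end{lemma}

\begin{proof}
The pointwise stabilizer $H_U$ of a shadow $U$ fixes the base vertex, so it is finite. By Proposition~\ref{contract} all the groups $H_U$ have the same order. Therefore $H_U=H_V$ if $U\supset V$, and hence whenever $U$ meets $V$. By Lemma~\ref{common} the $H_U$ all coincide. Their common value fixes every special vertex, and so is trivial.
\end{proof}

\section{Tiling systems}

\begin{proposition}\label{tiling}
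Let $\G$ be a type rotating uniform lattice whose finite subgroups act freely on $\Om$. Then there is an isomorphism from a Cuntz--Krieger algebra of rank $r$ onto $C(\Om)\rtimes\G$ which carries the diagonal onto $C(\Om)$.
\end{proposition}

\begin{proof}
There is $N\ge1$ such that $\G$ acts freely on inclusions of shape at least $(N-1)\rho$. Otherwise, since $\G\backslash\cS$ and the stabilizers of shadows are finite, a single element $\g\ne1$ of finite order would fix a shadow $U$ and a subshadow of each shape $n\rho$. By compactness it would fix a point of $U$.

A \emph{tile} is an inclusion of shape $N\rho$. Let $A$ be the set of $\G$-orbits of tiles. An inclusion $\lambda$ of shape $m+N\rho$ contains tiles $\lambda_l=(\lambda(l)\supset\lambda(l+N\rho))$, $0\le l\le m$. Let $M^{(m)}(b,a)$ be the number of orbits of such $\lambda$ with $\lambda_0\in a$ and $\lambda_m\in b$, and put $M_j=M^{(e_j)}$.

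If the last tile of one inclusion is the first tile of another, the two join to form a unique inclusion. As $\G$ acts freely on tiles, $M^{(m+n)}=M^{(n)}M^{(m)}$. If $m\le\rho$, then $M^{(m)}$ is a $\{0,1\}$-matrix. For suppose that $\lambda_0=\lambda'_0$ and $\g\lambda_m=\lambda'_m$. Then $\g$ fixes $\lambda(m)\supset\lambda(N\rho)$, so $\g=1$ and $\lambda=\lambda'$.

Thus the $M_j$ are nonzero and commute, and products of distinct ones are $\{0,1\}$-matrices. By \cite[Lemmas 1.3 and 1.4]{rs}, (H1) holds, and the words of shape $m$ correspond bijectively to the admissible sequences of letters along a fixed increasing lattice path from $0$ to $m$. So do the orbits of inclusions of shape $m+N\rho$. Therefore $\G\lambda\mapsto(l\mapsto\G\lambda_l)$ is a bijection from these orbits onto $W_m$.

Given tiles $U\supset U'$ and $V\supset V'$, Proposition~\ref{contract} provides $\g$ with $\g V\subset U'$. The word of $U\supset\g V'$ joins the two letters, which proves (H2).

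Suppose that $m-m'\ne0$ is a period of all words, where $m,m'\ge0$. Let $\w\in\Om$ and $U_l=U(O+_\w l,\w)$. For $l\ge N\rho$ the inclusions $U_m\supset U_{m+l}$ and $U_{m'}\supset U_{m'+l}$ have the same word, so some $\g\ne1$ maps the first to the second. By freeness on tiles $\g$ does not depend on $l$, and so $\g\w=\w$. Thus every point has a nontrivial stabilizer, contrary to Lemma~\ref{free} and Baire's theorem. This proves (H3).

Let $D$ be the set of tiles whose larger shadow is based at $O$, and let $\delta(d)=\G d$. Decorated words are then identified with inclusions $u=(U\supset V)$ of shape at least $N\rho$ with $U$ based at $O$. Write $\Om(u)=V$. If $t(u)=t(v)$, let $\g$ be the unique element taking the last tile of $v$ to that of $u$, and set
$$\phi(s_{u,v})=\g\one_{\Om(v)}=\one_{\Om(u)}\g .$$
The sets $\Om(d)$, $d\in D$, partition $\Om$. The sets $\Om(vw)$, $w\in W_{e_j}$, partition $\Om(v)$, and $\g$ takes the last tile of $vw$ to that of $uw$. So the relations (\ref{rel}) hold, and $\phi$ extends to a homomorphism, which is injective because $\cA$ is simple. It maps the diagonal onto $C(\Om)$.

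Finally let $\g\in\G$ and $\w\in\Om$. Choose a special vertex $y$ in $[O,\w)\cap[\g^{-1}O,\w)$ and put $V=U(y+_\w N\rho,\w)$. Then $\g\one_V=\phi(s_{u,v})$, where $v=(U(O,\w)\supset V)$ and $u=(U(O,\g\w)\supset\g V)$. Finitely many such $V$ cover $\Om$, so $\g$ lies in the range of $\phi$.
\end{proof}

\begin{theorem}\label{pair}
For a discrete group $\G\le\Aut(\cB)$ the following are equivalent.
\begin{enumerate}
\item There is an isomorphism from a Cuntz--Krieger algebra of some rank $k$ onto $C(\Om)\rtimes\G$ which carries the diagonal onto $C(\Om)$.
\item $\G$ is a type rotating uniform lattice whose finite subgroups act freely on $\Om$.
\end{enumerate}
In {\rm(1)} one necessarily has $k=r$.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{tiling}, assume (1). The algebra $\cA$ is unital, so $D$ is finite. Let $Z$ be the space of infinite decorated words, with cylinder sets $Z(u)$. By \cite{kp}, $\cA$ is the $C^*$-algebra of the groupoid $\cG$ of triples $(uw,\s(u)-\s(v),vw)$, and the diagonal is $C(Z)$. A second countable Hausdorff \'etale groupoid with simple full $C^*$-algebra is topologically principal \cite{bcfs}, and is then determined by its algebra together with the diagonal \cite{ren}. Hence $\cG\cong\G\ltimes\Om$, and we identify $Z$ with $\Om$. Each stabilizer $\G_\w$ embeds in $\ZZ^k$. In particular finite subgroups act freely.

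\emph{Cocompactness.} Let $\g(u,v;w)\in\G$ be the element corresponding to $(uw,\s(u)-\s(v),vw)$. It is locally constant in $w$. For each letter $a$ fix a decorated word $u_a$ ending in $a$. Consider the finitely many pairs $(d,u_{\delta(d)})$ and $(u_{o(e)}e,u_{t(e)})$, where $d\in D$ and $e$ has shape $(1,\dots,1)$. Choose $l$ so that, for each of these pairs, $\g(u,v;w)$ depends only on $w|_{[0,l]}$. Let $u=df_1\cdots f_n$ end in $a$, where the $f_j$ have shape $(1,\dots,1)$. Then
$$\g(u,u_a;w)=\g(d,u_{\delta(d)};f_1\cdots f_nw)\prod_{j=1}^n\g(u_{o(f_j)}f_j,u_{t(f_j)};f_{j+1}\cdots f_nw)$$
also depends only on $w|_{[0,l]}$. Thus $Z(uv)$ is a $\G$-translate of $Z(u_av)$ for $v\in W_l$. It follows that the translates of finitely many shadows form a base for $\Om$. By Lemma~\ref{nest} there is $R$ with this property: for all $\w$ and $n$, some point $O+_\w v$ with $v\ge n\rho$ lies within $R$ of $\G O$.

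If $\G$ is not cocompact, there are points $x_j$ with $d(x_j,\G O)=d(x_j,O)\to\infty$. The segments $[O,x_j]$ accumulate at a unit speed ray $O+_\w tu$ with $d(O+_\w tu,\G O)=t$. For $v$ as above, $t-R\le|tu-v|=t-\langle u,v\rangle+o(1)$ as $t\to\infty$. Hence $n\langle u,\rho\rangle\le R$ for all $n$, which is absurd.

\emph{Type rotation.} Let $g\in\G$ and $\G_+=\G\cap\ker\pi$. Take a shadow $U$ based at $O$. By Proposition~\ref{contract} for $\G_+$, there is $\g\in\G_+g$ such that $U\supset\g U$ has shape at least $\rho$. The sets $\g^nU$ shrink to a point $\w$ fixed by $\g$. Let $h\in\G_+$ be a positive power of $\g$, and write $hO=O+_\w m$.

Fix $i$ and put $V_j=U(O+_\w je_i,\w)$. Each inclusion $V_j\supset hV_j$ has shape $m$, so the pairs $(V_j,h)$ lie in finitely many $\G_+$-orbits. Thus $\tau V_j=V_{j'}$ for some $j<j'$ and some $\tau\in\G_+$ commuting with $h$. Both $h^nV_j$ and $h^nV_{j'}$ shrink to $\w$. Hence $\tau\w=\w$, and $\kappa(\tau,\w)=(j'-j)e_i$.

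The image of the homomorphism $\kappa(\cdot,\w):\G_\w\to Q$ therefore contains a subgroup of finite index in $\ZZ^r$. It also contains an element with linear part $\pi(g)$. Since $\G_\w$ is abelian, $\pi(g)=1$.

\emph{The rank.} For any $\eta$, an element of $\G_\eta$ killed by $\kappa(\cdot,\eta)$ fixes a vertex, and so is trivial. The largest rank of a stabilizer is consequently $r$. On the other hand, by \cite[Lemma 1.6]{rs} there is a word $w$ of shape $p\ge(1,\dots,1)$ with $o(w)=t(w)$. The infinite words of period $p$ form a finite nonempty set, invariant under all shifts. So $\cG$ has an isotropy group of rank $k$, and $k=r$.
\end{proof}

\section{The boundary algebra as a crossed product by $\ZZ^2$}\label{cross}

Now let $\G$ be an arbitrary uniform lattice. By means of (\ref{kappa}), $\G$ acts on $\Om\times Q$ by $\g(\w,q)=(\g\w,\kappa(\g,\w)q)$. Right translation gives an action of $Q$ on
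$$\cF=C_0(\Om\times Q)\rtimes\G .$$
For $H\le Q$, Green's imprimitivity theorem gives a Morita equivalence
\begin{equation}\label{green}
\cF\rtimes H\sim C_0(\Om\times Q/H)\rtimes\G .
\end{equation}
In particular $\cF\rtimes Q\sim C(\Om)\rtimes\G$. The element $\rho$ is central in $Q$, so translation by $\rho$ acts compatibly on both sides of (\ref{green}). Denote the induced map on K-theory by $\theta$.

Call a $\ZZ[\theta,\theta^{-1}]$-module \emph{small} if it is finitely generated and is killed by a monic polynomial in $\theta$. Smallness passes to submodules, quotients and extensions. A small module has finite rank as an abelian group, and is finite if that rank is zero.

Let $Y=\Om\times Q/\pi(\G)=\Om\times\ZZ^r$. For a shadow $U$ based at $x$, put $\widehat U=\{(\w,\beta_\w(O,x));\ \w\in U\}\subset Y$. The map $U\mapsto\widehat U$ is equivariant, and $\widehat U+m$ is the disjoint union of the $\widehat V$, as $V$ runs through the subshadows of $U$ of shape $m$. Let $L=\bigoplus_{U\in\G\backslash\cS}R(\G_U)$, where $R$ denotes the representation ring. For a representation $E$ of $\G_U$ put
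$$\mu[E]=\sum_V\bigl[\operatorname{Ind}_{\G_U\cap\G_V}^{\G_V}E\bigr]\in L,$$
the sum being over the $\G_U$-orbits of subshadows of shape $\rho$.

\begin{lemma}\label{AF}
The algebra $C_0(Y)\rtimes\G$ is AF. Its $K_0$-group is $\varinjlim(L,\mu)$, on which $\theta$ acts as $\mu$. In particular this module is small.
\end{lemma}

\begin{proof}
Consider the directed graph with vertex set $\cS$ whose edges are the inclusions of shape $\rho$. It is locally finite, without sinks or sources. Its infinite paths are the sequences $U(x+_\w n\rho,\w)$, $n\ge0$, and so correspond to pairs $(x,\w)$. The map $(x,\w)\mapsto(\w,\beta_\w(O,x))$ is an equivariant local homeomorphism onto $Y$. Two paths have the same image exactly when they agree from some point on.

Hence $C_0(Y)$ is equivariantly Morita equivalent to the algebra of this tail equivalence relation. That algebra is $\varinjlim\cE_n$, where $\cE_n$ is the direct sum over $V\in\cS$ of the matrix algebras on the paths of length $n$ ending at $V$. Each $\cE_n$ is equivariantly Morita equivalent to $c_0(\cS)$. So $\cE_n\rtimes\G$ is Morita equivalent to the finite dimensional algebra $\bigoplus_{V\in\G\backslash\cS}C^*(\G_V)$, and $C_0(Y)\rtimes\G$ is AF.

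A projection of $\cE_n$ belonging to $U$ splits in $\cE_{n+1}$ according to the edges leaving $U$, so the connecting map on $K_0$ is $\mu$. The $n$th copy of $R(\G_V)$ enters $K_0(C_0(Y)\rtimes\G)$ through the homomorphism $\g\mapsto\g\one_{\widehat V-n\rho}$. Thus $\theta$ carries copy $n+1$ of $L$ identically onto copy $n$, that is, it acts as $\mu$. The characteristic polynomial of $\mu$ kills the limit.
\end{proof}

\begin{lemma}\label{finiteH}
If $H\le Q$ is finite, then $\cF\rtimes H$ is AF and its $K_0$-group is small.
\end{lemma}

\begin{proof}
The group $H$ fixes a point of $\RR^r$, and hence the coordinatewise integer part of that point. After conjugation we may assume that $H\le\pi(\G)$. Let $\G'=\G\cap\pi^{-1}(H)$. The space $\Om\times Q/H$ maps equivariantly onto $\G/\G'$ with fibre $Y$. By (\ref{green}), $\cF\rtimes H\sim C_0(Y)\rtimes\G'$. Apply Lemma~\ref{AF} to $\G'$.
\end{proof}

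\begin{proposition}\label{kirch}
$C(\Om)\rtimes\G$ is a unital UCT Kirchberg algebra.
\end{proposition}

\begin{proof}
It is nuclear because $\cF$ is AF and $Q$ is amenable. So the action is amenable and the full and reduced crossed products agree \cite[Chapter 4]{bo}. The UCT follows from \cite{tu}. Let $n$ be the number of shadows based at $O$. By Proposition~\ref{contract}, any $n$ nonempty open sets have translates which cover $\Om$. Since $\Om$ has no isolated points and the action is topologically free (Lemma~\ref{free}), the algebra is simple and purely infinite by \cite[Theorem 1.2]{jr}.
\end{proof}

For commuting endomorphisms $x,y$ of an abelian group $M$, let $H_0,H_1,H_2$ denote the homology of the Koszul complex
$$0\longrightarrow M\xrightarrow{\ (y,-x)\ }M^2\xrightarrow{\ (x,y)\ }M\longrightarrow0 .$$

\begin{lemma}\label{euler}
Let $\ZZ^2$ act on a separable $C^*$-algebra $B$. Suppose that $K_0(B)$ and $K_1(B)$ are small for the action $\theta$ of some element of $\ZZ^2$. Then the groups $K_i=K_i(B\rtimes\ZZ^2)$ satisfy the following condition.
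\begin{description}
\item[(K)] $K_0$ and $K_1$ are finitely generated of the same rank $n\ne1$, and $|K_0|=|K_1|$ if $n=0$.
\end{description}
\end{lemma}

\begin{proof}
There is a spectral sequence $H_p(\ZZ^2,K_q(B))\Rightarrow K_{p+q}$ \cite[6.10]{kas}, whose only differential goes from $H_2$ to $H_0$. Its terms are the Koszul homology groups of $M=K_q(B)$ for $x=1-g_1$ and $y=1-g_2$, where $g_1,g_2$ generate $\ZZ^2$. They are finitely generated, since $M$ is a noetherian $\ZZ[\ZZ^2]$-module. As $M\otimes\QQ$ has finite dimension, the rank of $H_1$ is the sum of the ranks of $H_0$ and $H_2$. So $K_0$ and $K_1$ have the same rank.

If $(0,0)$ is a joint eigenvalue of $(x,y)$ on $M\otimes\QQ$ for some $q$, then $H_0$ and $H_2$ are infinite. Thus $H_1$ has rank at least two, and $n\ge2$.

Otherwise, replacing $x$ by $x+jy$ for a suitable integer $j$, we may assume that $x$ is invertible on $M\otimes\QQ$. The kernel and cokernel of $x$ on $M$ are then finite. On each of these finite groups the kernel and cokernel of $y$ have equal order, whence $|H_0|\,|H_2|=|H_1|<\infty$. This holds for both values of $q$, so $|K_0|=|K_1|<\infty$.
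\end{proof}

\begin{remark}\label{necessary}
A Cuntz--Krieger algebra of rank $k\ge2$ satisfies (K). Indeed it is stably $\cE\rtimes\ZZ^k$, where $\cE$ is AF and $K_0(\cE)$ is a stationary limit of copies of $\ZZ^A$ \cite[Section 6]{rs}. This limit is small for the element $(-1,\dots,-1)$. By the Pimsner--Voiculescu sequence, Lemma~\ref{euler} applies to $B=\cE\rtimes\ZZ^{k-2}$.
\end{remark}

\begin{proposition}\label{K}
If $\pi(\G)$ is not transitive on $\{1,\dots,r\}$, then the K-groups of $C(\Om)\rtimes\G$ satisfy {\rm(K)}.
\end{proposition}

\begin{proof}
Divide $\{1,\dots,r\}$ into two nonempty invariant sets. Summing the coordinates over each of them defines a surjection $Q\to\ZZ^2$. Let $Q_0$ be its kernel and $B=C_0(\Om\times Q/Q_0)\rtimes\G$. Then $B\rtimes\ZZ^2\sim C(\Om)\rtimes\G$ and $B\sim\cF\rtimes Q_0$. By Lemma~\ref{euler}, it suffices to show that $K_*(\cF\rtimes Q_0)$ is small.

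The group $Q_0$ acts properly and cocompactly on the subspace $E\subset\RR^r$ where both sums vanish. This is a universal proper $Q_0$-space, with finitely many orbits of cells. Since $Q_0$ is amenable, the Baum--Connes assembly map identifies $K_*(\cF\rtimes Q_0)$ with the equivariant K-homology of $E$ with coefficients in $\cF$ \cite{hk}. An orbit of cells with stabilizer $H$ contributes $K_*(\cF\rtimes H)$ to the exact sequences of the skeleta. These sequences are natural in $\cF$, so they commute with $\theta$. Lemma~\ref{finiteH} and induction on the skeleta complete the proof.
\end{proof}

\section{Construction of the two dimensional subshift}

We next produce a subshift with the K-theory just described.

\begin{lemma}\label{klein}
If $T_0,T_1$ are finite abelian groups of the same order, then some endomorphism of a finite abelian group has cokernel $T_0$ and kernel $T_1$.
\end{lemma}

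\begin{proof}
We may assume that the order is $p^m$ with $p$ prime. By \cite{kl}, an abelian $p$-group of type $\lambda$ has a subgroup of type $\mu$ with quotient of type $\nu$ if and only if the Littlewood--Richardson coefficient $c^\lambda_{\mu\nu}=c^\lambda_{\nu\mu}$ is nonzero. Take $\lambda=(m,\dots,2,1)$ and $\mu=(m-1,\dots,1)$. The skew diagram $\lambda/\mu$ consists of $m$ boxes in distinct rows and columns, so $c^\lambda_{\mu\nu}>0$ for every partition $\nu$ of $m$. For groups $S,I$ of types $\lambda,\mu$ we obtain exact sequences $0\to T_1\to S\to I\to0$ and $0\to I\to S\to T_0\to0$. Use the composite $S\to I\to S$.
\end{proof}

\begin{lemma}\label{matrices}
Suppose that $K_0,K_1$ satisfy {\rm(K)}. There are commuting endomorphisms $x,y$ of some $\ZZ^N$, $N\ge1$, such that $H_0\oplus H_2\cong K_0$ and $H_1\cong K_1$. If $n>0$, then $H_0$ is infinite.
\end{lemma}

\begin{proof}
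Adding a summand $\ZZ$ with $x=y=0$ adds $\ZZ^2$ to both groups. We may thus assume that $n\in\{0,2,3\}$. Let $T_i$ be the torsion subgroup of $K_i$. By Lemma~\ref{klein}, choose an endomorphism $y_0$ of a finite abelian group $S$ with cokernel and kernel
$$T_0,\ T_1\quad\text{if }n=0,\qquad T_0\oplus\ZZ/|T_1|,\ \ T_1\oplus\ZZ/|T_0|\quad\text{if }n>0 .$$
In the second case choose also $h\in S$ and a character $\chi:S\to\QQ/\ZZ$ such that $S/(y_0S+\ZZ h)\cong T_0$ and $\ker y_0\cap\ker\chi\cong T_1$.

Write $S=\bigoplus_{i=1}^a\ZZ/d_i$, where $a\ge1$ and $1=d_0\mid d_1\mid\dots\mid d_a$. Define monic polynomials by
$$g_0=1,\quad g_i=(x+d_i/d_{i-1})g_{i-1}\ \ (1\le i\le a),\quad g_{a+1}=xg_a,\quad g_{a+2}=x^2g_a .$$
Let $b=a$, $a+1$ or $a+2$ according as $n=0$, $2$ or $3$. The module $M=\bigoplus_{i=1}^b\ZZ[x]/(g_i)$ is free abelian of finite rank. Given integers $z_{ji}$, define $b\times b$ matrices over $\ZZ[x]$ by
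$$\bigl((P_0)_{ji},(P_1)_{ji}\bigr)=\begin{cases}(z_{ji},\,z_{ji}g_i/g_j)&j\le i,\\ (z_{ji}g_j/g_i,\,z_{ji})&j>i.\end{cases}$$
Then $P_0\diag(g_i)=\diag(g_i)P_1$, so $P_0$ induces an endomorphism $y$ of $M$ commuting with $x$.

From now on evaluate these matrices at $x=0$, and put $\Delta=\diag(g_i(0))$. Replacing $M$ by its free resolution over $\ZZ[x]$ shows that the Koszul homology is that of the mapping cone
$$\ZZ^b\to\ZZ^b\oplus\ZZ^b\to\ZZ^b,\qquad w\mapsto(P_1w,-\Delta w),\quad(u,v)\mapsto\Delta u+P_0v .$$
Here $\coker\Delta=S\oplus\ZZ^{b-a}$ and $\ker\Delta=\ZZ^{b-a}$. Choose the $z_{ji}$ with $i,j\le a$ so that $P_0$ induces $y_0$ on $S$. If $n=0$, then $H_0=T_0$, $H_1=T_1$ and $H_2=0$, as required.

If $n>0$, let $(z_{j,a+1})_{j\le a}$ represent $h$. Choose $(z_{a+1,i})_{i\le a}$ so that $\wt\chi(v)=\sum_{i\le a}z_{a+1,i}v_i/d_i$ represents $\chi$. If $n=3$, put $z_{a+1,a+2}=1$. All remaining $z_{ji}$ are zero. Then $P_1$ vanishes on $\ker\Delta$, so $H_2=\ZZ^{n-1}$. Also $H_0=\ZZ\oplus T_0$, and there is an exact sequence
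$$0\to\ker\Delta\to H_1\to\ker(P_0|\coker\Delta)\to0 .$$
The last group has rank one and torsion subgroup $\ker y_0$. So $H_1$ has rank $n$, and its torsion embeds in $\ker y_0$.

Lift an element of $\ker y_0$ to a cycle $(u,v)$ with $u,v\in\ZZ^a$, and write $d_av=\Delta w$ with $w\in\ZZ^a$. Then $d_a(u,v)$ is homologous to
$$(d_au+P_1w,0)=(d_a\wt\chi(v)e_{a+1},0).$$
The element therefore has a lift of finite order exactly when $\wt\chi(v)\in\ZZ$. Hence the torsion of $H_1$ is $\ker y_0\cap\ker\chi\cong T_1$.
\end{proof}

\begin{lemma}\label{realize}
If $K_0,K_1$ satisfy {\rm(K)} and $\epsilon\in K_0$, then $(K_0,\epsilon,K_1)$ is the invariant of a unital Cuntz--Krieger algebra of rank two.
\end{lemma}

\begin{proof}
Take $x,y$ from Lemma~\ref{matrices}. The $3\times3$ matrix $p=(1,-1,0)^t(1,0,-1)$ is an idempotent of rank one whose row and column sums vanish. Let $J$ be the $3N\times3N$ matrix of ones, and put
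$$N_1=(1-x)\otimes p+cJ,\qquad N_2=(1-y)\otimes p+(c+1)J.$$
Choose $c$ so that all entries are positive and $c+1$ is a prime larger than $3N$. The matrices commute, and they preserve the image and the kernel of $1\otimes p$. On the image, $(1-N_1,1-N_2)$ acts as $(x,y)$. On the kernel, $(c+1)(1-N_1)-c(1-N_2)=1$. So the Koszul homology of $(1-N_1,1-N_2)$ is again $H_*$. The row and column sums of $N_1$ and $N_2$ are $n_1=3Nc$ and $n_2=3N(c+1)$, which are multiplicatively independent.

Any two commuting positive integer matrices are the vertex matrices of a $2$-graph \cite[Section 6]{kp}. Let $\Lambda$ have vertex matrices $N_1^t,N_2^t$. By \cite{ev}, $K_1(C^*(\Lambda))\cong H_1$ and $K_0(C^*(\Lambda))\cong H_0\oplus H_2$, with the vertex projections giving the standard generators of $H_0$.

By \cite[Section 4]{aps}, the squares of $\Lambda$ form an alphabet $A$ whose transition matrices satisfy (H0)--(H2). The infinite words are the infinite paths of $\Lambda$, and $C^*(\Lambda)\cong\cA_A$ provided that (H3) holds. Now the shift by $m$ on infinite paths is exactly $n_1^{m_1}n_2^{m_2}$-to-one. Different $m$ therefore give different shifts, and (H3) follows.

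The subgroup $H_0$ is a direct summand of $K_0$ containing the torsion, and it is infinite if $K_0$ is. After an automorphism of $K_0$ we may assume that $\epsilon\in H_0$. The vector $(n_1-1)(1,\dots,1)$ is zero in $H_0$, so $\epsilon$ is a nonempty sum of classes of vertex projections. Each vertex projection is a sum of projections $s_{a,a}$. Thus $\epsilon=\sum_{d\in D}[s_{\delta(d),\delta(d)}]$ for some finite set $D$ and some $\delta:D\to A$. By \cite[Corollary 5.10 and Lemma 5.12]{rs}, $\cA_D$ is the corner of $\cA_A\otimes\cK$ given by the direct sum of these projections.
\end{proof}

\begin{theorem}\label{main}
Let $\cB$ be a locally finite thick affine building and let $\G\le\Aut(\cB)$ be a uniform lattice which does not permute the types at infinity transitively. Then $C(\Om)\rtimes\G$ is isomorphic to a Cuntz--Krieger algebra of rank two.
\end{theorem}

\begin{proof}
By Proposition~\ref{K} and Lemma~\ref{realize}, some unital algebra of rank two has the same invariant as $C(\Om)\rtimes\G$. Proposition~\ref{kirch} and the classification theorem give the isomorphism.
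\end{proof}

\begin{remark}
The rank cannot be lowered to one in general. An algebra of rank one has torsion free $K_1$, whereas the examples of \cite{r2} have $K_1=\ZZ/(q^2-1)$. If a nontrivial element of finite order fixes a boundary point, then by Theorem~\ref{pair} the isomorphism cannot match $C(\Om)$ with the diagonal. For type rotating lattices with such torsion and $r\ge3$, we have not decided whether the algebra also has a presentation of rank exactly $r$.
\end{remark}

\section{Examples of type $\wt A_1^{\,\ell}$ and $\wt A_2^{\,\ell}$}

Here $\wt A_i^{\,\ell}$ denotes the type of a product of $\ell\ge1$ buildings of type $\wt A_i$.

\begin{lemma}\label{base}
In each of the types $\wt A_1$ and $\wt A_2$ there is a uniform lattice $\G$ such that $C(\Om)\rtimes\G$ has $K_1=0$ and $K_0=(\ZZ/n)^2$ for some $n\ge2$.
\end{lemma}

\begin{proof}
For $\wt A_1$, let $\ZZ/2*\ZZ/2*\ZZ/2$ act on its Cayley tree. The crossed product is the Cuntz--Krieger algebra of the $3\times3$ matrix $J-1$ \cite{s}. The matrix $2-J$ is injective with cokernel $(\ZZ/2)^2$.

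For $\wt A_2$, let $G$ be the group of order $21$ generated by the permutations $a:z\mapsto2z$ and $a':z\mapsto2z+1$ of $\ZZ/7$. Conjugation by $z\mapsto-1-z$ exchanges $a$ and $a'$, and fixes three elements of $G$. The coset graph of $\langle a\rangle,\langle a'\rangle$ is the incidence graph of the Fano plane. Form the triangle of groups with trivial face group, edge groups $\langle a_i\rangle$ of order three, $i=0,1,2$, and vertex groups $\langle a_i,a_j\rangle\cong G$, where $(a_i,a_j)\mapsto(a,a')$. Its fundamental group $\G_0$ acts regularly on the alcoves of an $\wt A_2$ building of order two \cite{ron}. Permuting the $a_i$ gives a uniform lattice $\G=\G_0\rtimes S_3$, with $\pi(\G)=\ZZ/2$.

The type rotating subgroup acts regularly on shadows, and a shadow has four subshadows of each shape $e_i$. In the notation of Section~\ref{cross}, $K_0(\cF)=\ZZ[\frac12]$, and translation by $e_i$ acts as $4$.

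Let $C$ be the fundamental alcove, $P$ its panel with group $\langle a_0\rangle$, and $x$ the vertex opposite $P$. The shadow $U$ defined by $x$ and $C$ has stabilizer $\{1,\tau\}$, where $\tau$ exchanges $a_1$ and $a_2$. A subshadow of shape $\rho$ is given by one of the two alcoves $C'=a_0^{\pm1}C$, and one of the eight alcoves opposite $C'$ at $a_0^{\pm1}x$. Since $\tau$ commutes with $a_0$, it fixes both choices of $C'$, and three alcoves at $a_0^{\pm1}x$. These three are mutually opposite, because $\tau$ exchanges the two types in the link. So $\tau$ fixes four of the sixteen subshadows.

Thus $\mu$ is multiplication in $R(\ZZ/2)$ by the character with values $(16,4)$. With $H=\pi(\G)$, Lemma~\ref{AF} gives $K_0(\cF\rtimes H)=\ZZ[\frac12]^2$, with $\theta=\diag(16,4)$. The class of $\one_{\widehat U}$ is the regular representation, so $K_0(\cF)$ maps isomorphically onto the first summand.

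Let $Q_0$ be the kernel of the coordinate sum $Q\to\ZZ$. It is the free product of $H$ and its conjugate $H'$ by $e_1$. Put $B=\cF\rtimes Q_0$, so that $\cF\rtimes Q=B\rtimes\ZZ e_1$. The exact sequence of \cite{pim},
$$0\to K_1(B)\to K_0(\cF)\to K_0(\cF\rtimes H)\oplus K_0(\cF\rtimes H')\to K_0(B)\to0,$$
gives $K_1(B)=0$ and $K_0(B)=\ZZ[\frac12]^3$. The element $e_1$ acts as $4$ on the summand $K_0(\cF)$. It exchanges the other two summands, where its square is $\theta=4$, because $2e_1-\rho\in Q_0$. The Pimsner--Voiculescu sequence now gives $K_1=0$ and $K_0=(\ZZ/3)^2$.
\end{proof}

We pass to wreath products. For $\ell=2$ the K-groups in the next lemma were computed by \textsc{M. Izumi} \cite{iz}.

\begin{lemma}\label{wreath}
Let $B$ be a UCT Kirchberg algebra with $K_0(B)=(\ZZ/n)^2$, $n\ge2$, and $K_1(B)=0$. Let $P=\ZZ/\ell$, $\ell\ge2$, permute the factors of $B^{\otimes\ell}$ cyclically. Then the K-groups of $B^{\otimes\ell}\rtimes P$ are finite of different orders, and $K_1\ne0$.
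\end{lemma}

\begin{proof}
Let $X_n$ be the wedge of two Moore spaces $S^1\cup_nD^2$. Then $B$ is KK-equivalent to $C_0(X_n\setminus\{*\})$. Tensor powers of KK-equivalent algebras are equivariantly KK-equivalent for the permutation action \cite[Section 2]{cekn}. The groups in question are therefore the reduced equivariant K-groups of the smash power $X_n^{\wedge\ell}$. This space has a wedge summand induced from the trivial group, namely from the $\ell$th smash power of one Moore space. The K\"unneth theorem gives $K_1\ne0$.

The space $X_1$ is a wedge of two discs, and $X_1^{\wedge\ell}$ is equivariantly contractible. The quotient map $f:X_1\to X_n$ has degree $n$ on the $1$-cells and degree one on the $2$-cells. The successive quotients $S_j$ of the skeleta are the same $P$-spaces for $X_1^{\wedge\ell}$ and $X_n^{\wedge\ell}$, and $f^{\wedge\ell}$ induces maps $f_j:S_j\to S_j$. Let $V$ be the graded complex vector space with two even basis vectors for the $2$-cells and two odd ones for the $1$-cells. The equivariant Chern character \cite{as} gives
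\begin{equation}\label{chern}
\bigoplus_j\wt K_P^*(S_j)\otimes\CC=\bigoplus_j\bigoplus_{g\in P}\wt H^*(S_j^g;\CC)^P=\bigoplus_{g\in P}\bigl(V^{\otimes P/\langle g\rangle}\bigr)^P .
\end{equation}
On tensors with $i$ odd factors, the maps $f_j$ act as $n^i$.

So the mapping cone of each $f_j$ has finite K-groups. The ratio of their orders is given by the graded determinant of $f_j^*$, and this ratio is multiplicative in exact sequences. Consequently $X_n^{\wedge\ell}$ has finite K-groups, whose orders have ratio $n^{\pm F'(1)}$. Here $F(u)$ is the graded trace on (\ref{chern}) of the operator which multiplies each odd factor by $u$. Averaging over $h\in P$ to extract invariants, we get
$$F(u)=\frac1\ell\sum_{g,h\in P}\ \prod_{I}2\bigl(1-u^{m(I)}\bigr),$$
where $I$ runs through the cosets of $\langle g,h\rangle$ in $P$ and $m(I)$ is the number of $\langle g\rangle$-cosets in $I$. A pair which generates $P$ makes a negative contribution to $F'(1)$. For any other pair the product vanishes to second order at $u=1$. Hence $F'(1)\neq0$.
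\end{proof}

\begin{theorem}\label{types}
For an affine type $X$ the following are equivalent.
\begin{enumerate}
\item For every locally finite thick building $\cB$ of type $X$ and every uniform lattice $\G\le\Aut(\cB)$, the algebra $C(\Om)\rtimes\G$ is a Cuntz--Krieger algebra of rank two.
\item $X$ is not of the form $\wt A_1^{\,\ell}$ or $\wt A_2^{\,\ell}$.
\end{enumerate}
In each excluded type with $\ell\ge2$, there is a uniform lattice whose boundary algebra is not a Cuntz--Krieger algebra of any rank.
\end{theorem}

\begin{proof}
The Dynkin diagrams of finite type with a transitive automorphism group are $A_1^\ell$ and $A_2^\ell$. So (2) implies (1), by Theorem~\ref{main}.

The algebras $B=C(\Om)\rtimes\G$ of Lemma~\ref{base} violate (K), so by Remark~\ref{necessary} they do not have rank two. For $\ell\ge2$, the uniform lattice $\G^\ell\rtimes P\le\Aut(\cB^\ell)$ has boundary algebra $B^{\otimes\ell}\rtimes P$. By Lemma~\ref{wreath} this algebra violates (K), which excludes every rank $k\ge2$. Its $K_1$-group is finite and nonzero, which excludes rank one.
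\end{proof}

\end{document}
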